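\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cY{\mathcal Y}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positive solutions for critical elliptic problems in exterior domains with slowly decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract} -
We consider the equation $-\Delta u+a(x)u=u^{p-1}+\e u^{2^*-1}$, $2<p<2^*$, in $\R^N$ or in an arbitrary exterior domain, $N\ge3$, where $a(x)\to a_\infty>0$ at infinity. A positive solution was known to exist when $\e$ is small and $a-a_\infty$ is nonnegative and exponentially decaying. We prove that $a\le a_\infty+C|x|^{1-N}$ near infinity is enough, and that $a\le a_\infty+C|x|^{-1}$ is enough if $a-a_\infty$ is positive near infinity and decays more slowly than every exponential. No symmetry is required, and $\e=0$ is allowed. For Lipschitz potentials we also obtain a solution for every $\e>0$, provided $N\ge5$, or $N=4$ and $p\ge3$, or $N=3$ and $p>4$.}

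\section{Introduction and main results}

We study the problem
$$
(P_\e)\qquad
\begin{cases}
-\Delta u+a(x)u=u^{p-1}+\e u^{2^*-1}&\text{in }\Omega,\\
u>0\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega).
\end{cases}
$$
Here $N\ge3$, $2<p<2^*=\frac{2N}{N-2}$, $\e\ge0$, the set $\Omega$ is $\R^N$ or a smooth domain with bounded complement, and
\begin{equation}\label{Ha}
a\in L^{N/2}_{\rm loc}(\R^N),\qquad a\ge a_0>0,\qquad \lim_{|x|\to\infty}a(x)=a_\infty .
\end{equation}
The problem is variational, but compactness fails in two ways. Mass can concentrate at points when $\e>0$. It can also escape to infinity, where it is governed by
$$
(P_{\e,\infty})\qquad -\Delta u+a_\infty u=u^{p-1}+\e u^{2^*-1},\qquad u>0,\qquad u\in H^1(\R^N).
$$
In general there is no ground state, and one has to work at higher energy.

For $\e=0$, Benci and Cerami \cite{BC} found a solution in the complement of a small obstacle. Bahri and Li \cite{BLi} and Bahri and Lions \cite{BL} obtained existence without smallness conditions, under a one-sided exponential bound on the distance of the coefficient from its limit. Slowly decaying potentials have been treated in $\R^N$ by multi-bump constructions, when $a-a_\infty$ is small \cite{CPS} or asymptotically radial \cite{DWY,MP,Zh}. In particular, Zhang \cite{Zh} has recently found infinitely many solutions when
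\begin{equation}\label{zhang}
a(x)=a_\infty+c|x|^{-\beta}+O(|x|^{-\beta-\theta}),\qquad c,\beta,\theta>0,\quad \beta+\theta\ge1 .
\end{equation}

For small $\e>0$, the autonomous problem outside a small obstacle was solved in \cite{AF}. Lancelotti and Molle \cite[Theorem 1.3]{LM} then proved that $(P_\e)$ has a solution in every exterior domain if $\e$ is small and
\begin{equation}\label{LM}
a\ge a_\infty,\qquad\int_{\R^N}(a-a_\infty)|x|^{N-1}e^{2\sqrt{a_\infty}|x|}\,dx<\infty .
\end{equation}

We replace (\ref{LM}) by either of the following conditions, as $|y|\to\infty$:
\begin{align*}
(A_1)\quad&\int_{B_1(y)}(a-a_\infty)^+dx=o\bigg(\Big(\frac{\log|y|}{|y|}\Big)^{N-1}\bigg);\\
(A_2)\quad&\int_{B_1(y)}(a-a_\infty)^+dx=o\Big(\frac{\log|y|}{|y|}\Big),\\
&\text{and }\ (a(y)-a_\infty)e^{\eta|y|}\to+\infty\ \text{ for every }\eta>0 .
\end{align*}
Condition $(A_1)$ follows from (\ref{LM}), and also from the bound $a\le a_\infty+C|x|^{1-N}$ near infinity. Condition $(A_2)$ holds if $c|x|^{-\beta}\le a-a_\infty\le C|x|^{-1}$ near infinity for some $c,\beta>0$. Thus it covers Coulomb tails $b(x)/|x|$, with any $b$ lying between two positive constants.

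\begin{teo}\label{T1}
Assume (\ref{Ha}) and one of $(A_1)$, $(A_2)$. Then there is $\hat\e>0$ such that $(P_\e)$ has a solution for every $\e\in[0,\hat\e)$.
\end{teo}

To our knowledge this is new also for $\e=0$. The second result removes the restriction on $\e$.

\begin{teo}\label{T2}
Assume (\ref{Ha}) and one of $(A_1)$, $(A_2)$, and let $a$ be Lipschitz continuous. If
\begin{equation}\label{range}
N\ge5,\qquad\text{or}\qquad N=4,\ p\ge3,\qquad\text{or}\qquad N=3,\ p>4,
\end{equation}
then $(P_\e)$ has a solution for every $\e>0$. If $N=4$ and $p<3$, it has a solution for every $\e>0$ such that $(P_{\e,\infty})$ has at most one solution up to translations.
\end{teo}

\begin{rem}
The condition $p>4$ cannot be dropped when $N=3$. Indeed, if $p\le4$, then $(P_{\e,\infty})$ itself has no solution for large $\e$ \cite[Theorems 1.2 and 1.3]{SZ}. We do not settle whether (\ref{Ha}) alone implies existence; see Remark \ref{Rf}. Also, our results do not contain those of \cite{Zh}, which give multiplicity and allow $\beta<1$ when the leading term of $a-a_\infty$ is radial.
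\end{rem}

We truncate the critical term and, assuming that there is no solution, show that a certain family of functions with $k$ bumps is homologically nontrivial. On the other hand, the attraction between the bumps pushes this family below $k$ times the ground state level.

Under $(A_1)$, nontriviality comes from the induction of Bahri and Coron \cite{BCo}, brought to exterior domains in \cite{BL}. Under $(A_2)$ we place the bumps on circles and intersect this family with configurations built on a binary tree. Such an intersection is used in \cite{Zh}, where the idea is credited to Karasev and Volovikov. To reach power decay with no information on the shape of $a$, we let $k$ grow with the distance of the bumps from the origin and superpose their \emph{squares}. This gives energy estimates that are uniform in $k$. The truncation is removed by an a priori bound, which rests on a Pohozaev identity for the difference between a solution and a local minimal solution.

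Section 2 contains the notation and the known results we need. In Section 3 we solve the truncated problem. In Section 4 we prove the a priori bound and the two theorems.

\section{Notations and preliminary results}

After a rescaling, which multiplies $\e$ by a constant, we may suppose $a_\infty=1$. We write $\|\cdot\|$ for the norm of $H^1(\R^N)$, $|\cdot|_q$ for Lebesgue norms, and $\Sigma$ for the unit sphere of $\R^N$. Functions of $H^1_0(\Omega)$ are extended by zero. Homology and cohomology are singular, with coefficients in $\Z_2$.

For $T\ge1$ let $f(t)=0$ if $t\le0$, and for $t>0$ let
$$
f(t)=t^{p-1}+g(t),\qquad g(t)=\e(2^*-1)\int_0^ts^{p-2}\min\{s,T\}^{2^*-p}\,ds .
$$
Let $F$ and $G$ be the primitives of $f$ and $g$ vanishing at $0$. The function $f$ is convex and $C^1$, and it equals $t^{p-1}+\e t^{2^*-1}$ on $[0,T]$. For $t\ge0$,
\begin{equation}\label{f1}
f(t)\le(1+\e C_T)t^{p-1},\qquad f'(t)\le(p-1)t^{p-2}+\e(2^*-1)t^{2^*-2},
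\end{equation}
where $C_T$ depends only on $T,N,p$. Since $g'(t)/t^{p-2}$ is nondecreasing and $g'(t)/t^{2^*-2}$ is nonincreasing,
\begin{equation}\label{f2}
(p-1)g\le tg'\le(2^*-1)g,\qquad pG\le tg\le2^*G .
\end{equation}
We consider the $C^2$ functionals
$$
E(u)=\int_\Omega\Big(\frac{|\nabla u|^2+au^2}2-F(u)\Big)dx,\qquad
E_\infty(u)=\frac{\|u\|^2}2-\int_{\R^N}F(u)\,dx
$$
on $H^1_0(\Omega)$ and $H^1(\R^N)$ respectively, and we put $E^c=\{E<c\}$. A nonzero critical point $u$ of $E$ is positive, and it solves $(P_\e)$ if $u\le T$. By (\ref{f2}) it satisfies $\|u\|^2\le CE(u)$, with $C$ independent of $\e$ and $T$.

The following facts are classical \cite{GNN,Wi}. Every nonzero critical point of $E_\infty$ is radially decreasing about some point. There is one of least energy, which we center at $0$ and call $w$. Its energy $m$ is the mountain pass level: every path from $0$ to $\{E_\infty<0\}$ meets $\{E_\infty\ge m\}$. Hence $m\le m_0$, where $m_0$ is the value of $m$ for $\e=0$. By (\ref{f2}), the function $\psi(t)=E_\infty(tw)$ satisfies
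\begin{equation}\label{psi}
\psi'(t)\ge(t-t^{p-1})\|w\|^2\ \text{ on }[0,1],\qquad \psi'<0\ \text{ on }(1,\infty),\qquad\psi''(1)<0 .
\end{equation}

Since $f$ is subcritical, the usual description of Palais--Smale sequences holds (see \cite{BC,BL} and \cite[Chapter 8]{Wi}).

\begin{lemma}\label{split}
Every Palais--Smale sequence of $E$ at a level $c$ has a subsequence of the form
$$
u_n=u_0+\sum_{i=1}^jw_i(\cdot-y^i_n)+o(1)\quad\text{in }H^1(\R^N),
$$
where $j\ge0$, $E'(u_0)=0$, the $w_i$ are nonzero critical points of $E_\infty$, $|y_n^i|\to\infty$, and $|y_n^i-y_n^l|\to\infty$ for $i\ne l$. Moreover $c=E(u_0)+\sum_iE_\infty(w_i)$.
\end{lemma}

We shall use the following uniqueness results.

\begin{teo}\label{uniq}
a) For $\e=0$, problem $(P_{\e,\infty})$ has exactly one radial solution $w_0$, and the linearized operator at $w_0$ is invertible in the space of radial functions.

b) If (\ref{range}) holds, then for every $\e>0$ problem $(P_{\e,\infty})$ has at most one solution up to translations.
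\end{teo}

Part a) is due to Kwong \cite{K}. Part b) is \cite[Theorem 1.1]{LLSZ} for $N\ge5$ and \cite[Theorem 1.2(ii)]{SZ} for $N=3$. For $N=4$ it is \cite[Proposition C.1]{AIIKN}, which is based on a criterion of Pucci and Serrin.

\begin{lemma}\label{sub}
If $u,v\in H^1_0(\Omega)$ are nonnegative, then
$$
E\big(\sqrt{u^2+v^2}\big)\le E(u)+E(v)-\frac{2^{p/2}-2}{p}\int_\Omega\min\{u,v\}^p\,dx .
$$
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $|\nabla\sqrt{u^2+v^2}|^2\le|\nabla u|^2+|\nabla v|^2$. By (\ref{f2}), the function $t\mapsto G(\sqrt t)$ is convex, hence superadditive. Finally, $(s^2+t^2)^{p/2}-s^p-t^p$ is nondecreasing in each of $s,t\ge0$, so it is at least $(2^{p/2}-2)\min\{s,t\}^p$.
\end{proof}

\section{Existence of a solution for the truncated problem}

This section is devoted to the following statement. It is essential that $k$ does not depend on $T$.

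\begin{prop}\label{main}
Assume (\ref{Ha}) and one of $(A_1)$, $(A_2)$. For every $\Lambda\ge1$ there is an integer $k=k(N,p,\Omega,a,\Lambda)$ with the following property. Suppose that $\e\le\Lambda$, that
\begin{equation}\label{W}
w(x)\ge\Lambda^{-1}e^{-2|x|},\qquad w(x)+|\nabla w(x)|\le\Lambda e^{-|x|/2},
\end{equation}
and that
\begin{itemize}
\item[$(U_k)$] every nonzero critical point of $E_\infty$ with energy at most $(k+1)m$ is a translate of $w$.
\end{itemize}
Then $E$ has a nonzero critical point with energy at most $(k+1)m$.
\end{prop}

\subsection{Energy estimates}

In this subsection constants depend only on $N,p,\Omega,a,\Lambda$. Note that $m\ge c>0$ by (\ref{W}). We put $d=N-1$ under $(A_1)$ and $d=1$ under $(A_2)$, so that
$$
\omega(R):=e^{-R/4}+\sup_{|z|\ge R/2}\int_{B_1(z)}(a-1)^+dx=o\bigg(\Big(\frac{\log R}R\Big)^d\bigg).
$$
Fix a smooth function $\vartheta:\R^N\to[0,1]$, supported in $\Omega$ and equal to $1$ outside a ball, and let $w_y=\vartheta\,w(\cdot-y)$.

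\begin{lemma}\label{pair}
For large $R$, for $|y|,|y'|\ge R$ and for $s,t\ge0$,
\begin{gather}
E(tw_y)\le Ct^2-ct^p,\qquad E(tw_y)\le\psi(t)^++C\omega(R),\label{one}\\
E\Big(\sqrt{s^2w_y^2+t^2w_{y'}^2}\Big)\le2m+C\omega(R)-ce^{-2p|y-y'|}.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
Splitting the outer integral at $|z|=R/2$, we find
$$
\int(a-1)^+w_y^2\,dx\le C\int_{\R^N}e^{-|z-y|}\int_{B_1(z)}(a-1)^+dx\,dz\le C\omega(R).
$$
This and $F(t)\ge t^p/p$ give the first inequality in (\ref{one}). It is therefore enough to prove the second for bounded $t$. In that case the cut-off contributes $O(e^{-R})$, by (\ref{f1}) and (\ref{W}), and the inequality follows.

We now apply Lemma \ref{sub}. If $\min\{s,t\}\le1/2$, then (\ref{psi}) and (\ref{one}) bound the left side of (\ref{two}) by $2m-c+C\omega(R)$. Otherwise $\min\{sw_y,tw_{y'}\}\ge ce^{-2|y-y'|}$ on $B_1(y)$, and (\ref{two}) holds again.
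\end{proof}

Let $\cD_j$ be the space of measures $\sigma=\sum_{i=1}^jt_i\delta_{\theta_i}$, with $t_i\ge0$ and $\theta_i\in\Sigma$, endowed with the weak topology; in particular $\cD_0=\{0\}$. Let $\Gamma_j\subset\cD_j$ consist of the measures supported on some great circle through the poles $\pm e_N$. We define
$$
\Phi_R:\cD_j\to H^1_0(\Omega),\qquad
\Phi_R(\sigma)=\Big(\int_\Sigma w_{R\theta}^2\,d\sigma\Big)^{1/2}=\Big(\sum_it_iw_{R\theta_i}^2\Big)^{1/2}.
$$
This map is continuous in $(R,\sigma)$, because $U\mapsto|U|$ is continuous from $H^1(\R^N;\R^j)$ to $H^1(\R^N)$. By Lemma \ref{sub} and (\ref{one}), for large $R$,
\begin{equation}\label{upper}
E(\Phi_R(\sigma))\le\sum_iE(\sqrt{t_i}\,w_{R\theta_i})\le jm+Cj\,\omega(R).
\end{equation}
Moreover $E(\Phi_R(\sigma))\to-\infty$ as $\sigma(\Sigma)\to\infty$, uniformly in $R$. We set $X_j=\cD_j$ under $(A_1)$ and $X_j=\Gamma_j$ under $(A_2)$.

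\begin{lemma}\label{low}
There are $k=2^n\ge4$ and $R_*>0$, depending only on $N,p,\Omega,a,\Lambda$, such that
$$
\sup_{X_k}E\circ\Phi_{R_*}<km,\qquad \sup_{R\ge R_*}\ \sup_{X_k}E\circ\Phi_R<km+\frac m2 .
$$
\end{lemma}

\begin{proof}
For large $R$ put $\ell=\frac1{4p}\log R$. The sphere $\Sigma$ (if $d=N-1$) or any great circle (if $d=1$) can be divided into at most $C_1(R/\ell)^d$ cells of diameter at most $\ell/R$. Let $k$ be the least power of $2$ that exceeds $2C_1(R/\ell)^d$.

Write $\sigma\in X_k$ as a sum of exactly $k$ terms, allowing zero weights, and pair off points lying in the same cell. At most one point per cell is left over, so we obtain at least $k/4$ disjoint pairs. Lemmas \ref{sub} and \ref{pair} give
$$
E(\Phi_R(\sigma))\le km+Ck\,\omega(R)-\frac{ck}4R^{-1/2}.
$$
As $R\to\infty$ we have $R^{1/2}\omega(R)\to0$ and $k\,\omega(R)\to0$. Thus a large $R=R_*$ satisfies the first inequality. The second follows from (\ref{upper}), since $\omega$ is nonincreasing.
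\end{proof}

\subsection{The sublevels in the absence of solutions}\label{S32}

For the rest of Section 3, $k$ is given by Lemma \ref{low} and $f$ is fixed; constants may depend on both. We assume $(U_k)$ and, by contradiction, that \emph{$E$ has no nonzero critical point with energy at most $(k+1)m$}.

By Lemma \ref{split}, a Palais--Smale sequence at a level $c\le(k+1)m$ exists only if $c=jm$ for an integer $j\ge0$. It then splits into exactly $j$ translates of $w$. By the deformation lemma, for $0\le j\le k$ the inclusions identify all the groups
$$
H_*(E^c,E^{c'}),\qquad (j-1)m<c'<jm<c<(j+1)m .
$$
We call this group $\cH_j$.

The moments of order at most $2j$ embed $\cD_j$ and $\Gamma_j$ in a Euclidean space as closed semialgebraic sets, so these spaces can be triangulated. The set $\cM_j=\cD_j\setminus\cD_{j-1}$ is a manifold of dimension $Nj$, and $\cD_{j-1}$ has codimension $N$ in $\cD_j$. Similarly, $\Gamma_k\cap\cM_k$ is a manifold of dimension $2k+N-2$, and $\Gamma_{k-1}$ has codimension $2$ in $\Gamma_k$. Hence, for $X=\cD_j$, or for $X=\Gamma_k$ and $j=k$, the sum of the top simplices is a locally finite cycle mod $2$. It defines a class $[X]_K\in H_*(X,X\setminus K)$ for every compact set $K$.

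For large $R$ we have $\Phi_R(X)\subset E^c$, and $K=\{E\circ\Phi_R\ge c'\}$ is compact. So we can define
$$
\langle X\rangle=(\Phi_R)_*[X]_K\in\cH_j .
$$
By homotopy invariance, this class does not depend on $c$, $c'$ or the large number $R$. Take $j=k$, $c=km+m/2$ and $c'$ close to $km$, and decrease $R$ to $R_*$. Lemma \ref{low} then gives
\begin{equation}\label{zero}
\langle X_k\rangle=0 .
\end{equation}
We shall contradict (\ref{zero}).

Fix $1\le j\le k$. Let $\cU(\rho)$ be the open set of those $u\in H^1_0(\Omega)$ such that
\begin{equation}\label{U}
\Big\|u-\sum_{i=1}^jw(\cdot-y_i)\Big\|<\rho\quad\text{for some $y_i$ with }|y_i|>\frac1\rho,\ \ |y_i-y_l|>\frac1\rho\ \ (i\ne l).
\end{equation}
The next lemma localizes $\cH_j$, in the manner of Gromoll and Meyer.

\begin{lemma}\label{loc}
Given $\rho>0$, for every small $\delta>0$ there is an open set $\cV$ such that
$$
\cU(\rho/2)\cap E^{jm+\delta}\subset\cV\subset\cU(\rho)\cap E^{jm+\delta}
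$$
and the inclusion induces an isomorphism $H_*(\cV,\cV\cap E^{jm-\delta})\to\cH_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{split}, $\|E'\|\ge2\gamma>0$ on the closed set $\{|E-jm|\le m/2\}\setminus\cU(\rho/2)$. Take a locally Lipschitz vector field $V$ such that $\|V\|\le1$ and $E'[V]\ge0$ everywhere, and $E'[V]\ge\gamma$ on that set. Let $\eta_t$ be the flow of $-V$. Let $\delta<\min\{m/2,\gamma\rho/4\}$, $Y=E^{jm+\delta}$ and $Y_0=E^{jm-\delta}$, and define
$$
\cV_+=\bigcup_{t\ge0}\eta_t\big(\cU(\rho/2)\cap Y\big),\qquad Y_1=Y_0\cup\cV_+ .
$$
The set $Y_1$ is open and positively invariant, and $\eta_{2\delta/\gamma}(Y)\subset Y_1$. Hence $Y_1\hookrightarrow Y$ is a homotopy equivalence.

An orbit that starts in $\cU(\rho/2)\cap Y$ and leaves $\cU(\rho)$ must first spend time at least $\rho/2$ outside $\cU(\rho/2)$, so by then it has entered $Y_0$. Therefore $Y_1=Y_0\cup\cV$, where $\cV=\cV_+\cap\cU(\rho)$. The claim follows by excision.
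\end{proof}

To locate the bumps we use a local form of the barycenter of \cite{CP}. Let $u^\sharp=|u|*1_{B_1}$ and $\hat u=(u^\sharp-\frac12w^\sharp(0))^+$, and note that $|u^\sharp-v^\sharp|_\infty\le C\|u-v\|$. There is a radius $r_0$, depending only on $w$, such that for small $\rho$ and for $u$ as in (\ref{U}) the function $\hat u$ vanishes outside $\bigcup_iB_{r_0}(y_i)$. On each of these balls it is uniformly close to $\hat w(\cdot-y_i)$.

Let $\beta_i(u)$ be the center of mass of $\hat u$ restricted to $B_{r_0}(y_i)$. The unordered set of \emph{centers} $\{\beta_1(u),\dots,\beta_j(u)\}$ does not depend on the choice of the $y_i$, and it depends continuously on $u\in\cU(\rho)$. Since $w$ is radial, $|\beta_i(u)-y_i|\to0$ uniformly as $\rho\to0$.

Next, for $\tau\in(0,1/2)$, let
$$
\cO=\Big\{\sum_it_i\delta_{\theta_i}\in\cM_j:\ |t_i-1|<\tau,\ \ R|\theta_i-\theta_l|>1/\tau\ \ (i\neq l)\Big\}.
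$$
If $t_i\in[1/2,3/2]$, $R\to\infty$ and $R\min_{i\neq l}|\theta_i-\theta_l|\to\infty$, then
\begin{equation}\label{near}
\Big\|\Phi_R(\sigma)-\sum_i\sqrt{t_i}\,w(\cdot-R\theta_i)\Big\|\to0 .
\end{equation}
Indeed, with $u_i=\sqrt{t_i}\,w_{R\theta_i}$ and $\lambda_i=u_i/\Phi_R(\sigma)\in[0,1]$, we have $\Phi_R(\sigma)=\sum\lambda_iu_i$ and $\nabla\Phi_R(\sigma)=\sum\lambda_i\nabla u_i$. Moreover $\lambda_i(\cdot+R\theta_i)\to1$ pointwise, so dominated convergence applies.

Hence $\Phi_R(\cO)\subset\cU(\rho/2)$ for small $\tau$ and large $R$. On $\cD_j\setminus\cO$, Lemmas \ref{sub} and \ref{pair} and (\ref{psi}) give $E\circ\Phi_R\le jm-c(\tau)+Cj\,\omega(R)$ with $c(\tau)>0$. So, choosing in this order $\rho,\tau,\delta$ small and $R$ large, we have
\begin{equation}\label{KO}
K:=\{\sigma\in\cD_j:\ E(\Phi_R(\sigma))\ge jm-\delta\}\subset\cO,\qquad\Phi_R(\cO)\subset\cV,
\end{equation}
and for $\sigma\in\cO$ the centers of $\Phi_R(\sigma)$ lie within distance $1$ of the points $R\theta_i$. Under the isomorphism of Lemma \ref{loc}, $\langle X\rangle$ is the image under $\Phi_R$ of the fundamental class of the manifold $X\cap\cO$ along $X\cap K$.

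\subsection{Proof of Proposition \ref{main} under $(A_1)$}

We show by induction that $\langle\cD_j\rangle\ne0$ for $0\le j\le k$, which contradicts (\ref{zero}). For small $\delta$, the path component of $0$ in $E^\delta$ lies in a small ball on which $E\ge0$. It does not meet $E^{-\delta}$, so $\langle\cD_0\rangle\neq0$.

Let $j\ge1$, and consider the $j$-fold covering
$$
q:\tilde\cV=\{(u,\beta):\ u\in\cV,\ \beta\text{ is a center of }u\}\to\cV .
$$
Let $b(u,\beta)=\beta/|\beta|$, and let $o$ be the generator of $H^{N-1}(\Sigma)$. Let ${\rm tr}$ be the transfer, which sends a singular simplex to the sum of its lifts. We define an endomorphism of $\cH_j\cong H_*(\cV,\cV\cap E^{jm-\delta})$ by
$$
\Theta(x)=q_*\big(b^*o\frown{\rm tr}\,x\big).
$$

The pull-back of $\tilde\cV$ by $\Phi_R|_\cO$ is the covering $\tilde\cO=\{(\sigma,\theta):\sigma\in\cO,\ \theta\in{\rm supp}\,\sigma\}$. On $\tilde\cO$, the map induced by $b$ is uniformly close, hence homotopic, to the submersion $(\sigma,\theta)\mapsto\theta$. The transfer of the fundamental class of $\cO$ is that of $\tilde\cO$. By Poincar\'e duality, its cap product with the pull-back of $o$ is the fundamental class of a fiber $\{\theta=\theta_0\}$. This fiber projects homeomorphically onto $\cO_0=\{\sigma\in\cO:\theta_0\in{\rm supp}\,\sigma\}$. By naturality,
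$$
\Theta\langle\cD_j\rangle=(\Phi_R)_*[\cO_0]_{K\cap\cO_0}.
$$

The proper map $\iota:\cD_{j-1}\times[0,\infty)\to\cD_j$, $\iota(\sigma,t)=\sigma+t\delta_{\theta_0}$, sends $\iota^{-1}(\cO)$ homeomorphically onto $\cO_0$. So, by (\ref{KO}), $\Theta\langle\cD_j\rangle$ is represented in $H_*(E^{jm+\delta},E^{jm-\delta})$ by the image under $\Phi_R\circ\iota$ of the locally finite chain $\cD_{j-1}\times[0,\infty)$. The boundary of this chain is $\cD_{j-1}\times\{0\}$. Therefore the connecting homomorphism
$$
\partial:H_*(E^{jm+\delta},E^{jm-\delta})\to H_{*-1}(E^{jm-\delta},E^{(j-1)m-\delta})=\cH_{j-1}
$$
satisfies $\partial\,\Theta\langle\cD_j\rangle=\langle\cD_{j-1}\rangle$. Thus $\langle\cD_{j-1}\rangle\ne0$ implies $\langle\cD_j\rangle\neq0$.\qed

\subsection{Proof of Proposition \ref{main} under $(A_2)$}

Here $j=k=2^n$. We construct a cohomology class that does not vanish on $\langle\Gamma_k\rangle$.

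\medskip\noindent\emph{Step 1: a manifold of configurations.}
Near a point of the equator of $\Sigma$ we use coordinates $x=(x_1,x')\in\R\times\R^{N-2}$, where $x_1$ is the latitude and $x'$ is a chart for the longitude. Points of this small chart lie on a common great circle through the poles if and only if they have the same $x'$.

To each of the $k-1$ words $\varsigma$ of length less than $n$ in the letters $\pm1$, attach a unit vector $\xi_\varsigma\in\R^{N-1}$. For a small fixed $\lambda>0$ consider the $k$ points
$$
x^s=\sum_{i=1}^n\lambda^is_i\,\xi_{s_1\dots s_{i-1}},\qquad s\in\{\pm1\}^n .
$$
They are distinct, and their mutual distances determine the underlying binary tree. So the unordered set $\{x^s\}$ determines $\xi$ up to the free action of the $2^{k-1}$ automorphisms of the tree. These sets form a closed submanifold $Z$, of dimension $(N-2)(k-1)$, of the space of $k$-point subsets of $\Sigma$.

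The linear map $(\xi'_\varsigma)\mapsto((x^s)')$ is an isomorphism from $(\R^{N-2})^{k-1}$ onto $(\R^{N-2})^k$ modulo the diagonal, since it is an expansion in the Haar basis. Hence the points $x^s$ have the same $x'$ exactly when every $\xi_\varsigma$ equals $\pm e_1$. These $2^{k-1}$ choices give a single point of $Z$. Also, $\xi_\varsigma\mapsto\xi_\varsigma'$ is a local diffeomorphism at $\pm e_1$. We conclude that \emph{$Z$ meets the manifold of configurations lying on a great circle through the poles at exactly one point, and transversally}.

Let $\cY$ be the space of unordered $k$-tuples of points of $\Sigma\times\R$, and regard $Z$ as a subset of $\cY$, with all real coordinates equal to $0$. Near $Z$ the space $\cY$ is a manifold, in which $Z$ has codimension $2k+N-2=\dim\Gamma_k$. Let $\alpha\in H^{2k+N-2}(\cY,\cY\setminus Z)$ be the Thom class.

\medskip\noindent\emph{Step 2: a constraint on the amplitudes.}
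There is $\rho_0>0$ such that, if $\|u-w\|<\rho_0$ and $\|\varphi-w\|<\rho_0$, then $E_\infty''(w)[w,\varphi]<0$ and
\begin{equation}\label{amp}
E_\infty'(u)[\varphi]=0\quad\Longrightarrow\quad E_\infty(u)\ge m .
\end{equation}
The first assertion follows from $\psi''(1)<0$. For the second, fix $t_0>1$ with $\psi(t_0)<0$. Consider the path consisting of the short segment from $0$ to $u-\varphi$, followed by $u+(t-1)\varphi$, $0\le t\le t_0$. On the second piece the energy is $C^2$-close to $\psi$. By (\ref{psi}), it is concave on a fixed interval around $t=1$, it is less than $m$ on the rest of the path, and it is negative at the end. The path must reach the level $m$. If $t=1$ is a critical point, the maximum is attained there, and (\ref{amp}) follows.

Fix $\varphi\in C_0^\infty(\R^N)$ with $\|\varphi-w\|<\rho_0$, and define the continuous map
$$
\pi:\cU(\rho)\to\cY,\qquad
\pi(u)=\Big\{\Big(\frac{\beta_i(u)}{|\beta_i(u)|},\ E_\infty'(u)[\varphi(\cdot-\beta_i(u))]\Big)\Big\}_{i=1}^k .
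$$

\medskip\noindent\emph{Step 3: if $\rho$ is small and $\pi(u)\in Z$, then $E(u)>km$.}
Write $\beta_i=\beta_i(u)$. Since $Z$ is compact, there is $\kappa\in(0,1/2)$, depending only on $Z$, such that the balls $B^i=B_{\kappa|\beta_i|}(\beta_i)$ are disjoint. For small $\rho$ they lie in $\Omega$, and $1\le a\le2$ on them. Let $L$ be a large integer with ${\rm supp}\,\varphi\subset B_L(0)$. We call an integer $r$ admissible for $i$ if $L\le r\le\kappa|\beta_i|-2$, and we put
$$
I_i(r)=\int_{B^i\setminus B_r(\beta_i)}(|\nabla u|^2+u^2)\,dx .
$$
Given admissible $r_1,\dots,r_k$, let $u_i=\chi_iu$, where $\chi_i$ is the $1$-Lipschitz radial cut-off equal to $1$ on $B_{r_i}(\beta_i)$ and to $0$ outside $B_{r_i+1}(\beta_i)$.

The set $A=\R^N\setminus\bigcup_iB_{r_i}(\beta_i)$ has a uniform cone property, so $\int_AF(u)\le C\|u\|_{H^1(A)}^p$ with a uniform constant. Fix $L$ large and then take $\rho$ small. Then $\|u\|_{H^1(A)}$ is small, and $A$ contributes at least $c_1\|u\|^2_{H^1(A)}$ to $E(u)$. The layer $B_{r_i+1}(\beta_i)\setminus B_{r_i}(\beta_i)$ contributes at most $C_1(I_i(r_i)-I_i(r_i+1))$ to $E(u_i)$, where we may suppose $C_1>c_1$. Therefore
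$$
E(u)\ge\sum_i\big(E(u_i)+J_i(r_i)\big),\qquad J_i(r)=c_1I_i(r)-C_1\big(I_i(r)-I_i(r+1)\big).
$$
If $J_i(r)\ge0$ for some admissible $r$, we take it as $r_i$. Otherwise $I_i(r+1)\le(1-c_1/C_1)I_i(r)$ for every admissible $r$, and we take the largest one. In both cases $J_i(r_i)\ge-Ce^{-\eta|\beta_i|}$, with $C,\eta>0$ independent of $u$ and $\rho$.

For $L$ large and $\rho$ small we also have $\|u_i(\cdot+\beta_i)-w\|<\rho_0$. Moreover $E_\infty'(u_i)[\varphi(\cdot-\beta_i)]=0$, because $\pi(u)\in Z$ and $u_i=u$ on $B_L(\beta_i)$. By (\ref{amp}),
$$
E(u_i)\ge m+\frac12\int(a-1)u_i^2\,dx\ge m+c\,\mathop{\rm ess\,inf}_{B_1(\beta_i)}(a-1).
$$
By $(A_2)$, the last term exceeds $Ce^{-\eta|\beta_i|}$ when $\rho$ is small. This proves the claim.

\medskip\noindent\emph{Step 4: the intersection number.}
By Step 3, $\pi$ maps $(\cV,\cV\cap E^{km-\delta})$ into $(\cY,\cY\setminus Z)$. The value of $\pi^*\alpha$ on $\langle\Gamma_k\rangle$ is the mod $2$ intersection number of $\pi\circ\Phi_R|_{\Gamma_k\cap\cO}$ with $Z$.

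Let $2c_Z$ be the least distance between two points of a configuration in $Z$, and let
$$
\cO'=\{\sigma\in\cM_k:\ |t_i-1|<\tau,\ \ |\theta_i-\theta_l|>c_Z\ \ (i\ne l)\}.
$$
For large $R$, the preimage of $Z$ lies in $\cO'$, and $\overline{\cO'}$ is a compact set on which $\pi\circ\Phi_R$ is defined. By (\ref{near}) and the radial symmetry of $w$, as $R\to\infty$ this map converges uniformly on $\overline{\cO'}$ to
$$
\pi_\infty\Big(\sum_it_i\delta_{\theta_i}\Big)=\{(\theta_i,S(t_i))\}_{i=1}^k,\qquad S(t)=E_\infty'(\sqrt t\,w)[\varphi].
$$
We have $S(1)=0$ and $S'(1)<0$, so for small $\tau$ the only zero of $S$ in $[1-\tau,1+\tau]$ is $t=1$. Thus $\pi_\infty(\partial\cO')$ does not meet $Z$. By Step 1, $\pi_\infty|_{\Gamma_k\cap\cO'}$ meets $Z$ exactly once, transversally. The intersection number is therefore $1$ for large $R$. Hence $\langle\Gamma_k\rangle\ne0$, contrary to (\ref{zero}).\qed

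\section{Existence of a solution for the critical problem}

\subsection{An a priori estimate}

\begin{prop}\label{apriori}
Let $N\ge4$, or $N=3$ and $p>4$. Fix $\e>0$, and let $a$ be a Lipschitz function satisfying (\ref{Ha}). For every $\bar c>0$, if $T$ is large enough, then every critical point $u$ of $E$ with $E(u)\le\bar c$ satisfies $u\le T$.
\end{prop}

\begin{proof}
Otherwise there are $T_n\to\infty$, corresponding nonlinearities $f_n$, critical points $u_n$ bounded in $H^1$, and points $x_n$ with $u_n(x_n)>T_n$. We pass to subsequences freely. If $|x_n|\to\infty$, we translate $x_n$ to the origin, which is then an interior point. So we may assume that $x_n\to x_0\in\overline\Omega$, with potentials $a_n>0$ that are uniformly bounded and uniformly Lipschitz.

\medskip\noindent\emph{Step 1: subtraction of the minimal solution.}
Let $u_n\rightharpoonup u_0$. By (\ref{f1}), both $u_n$ and $u_0$ satisfy $-\Delta u\le C(1+u^{2^*-2})u$ in $\R^N$. By the Brezis--Kato and Moser iterations, $u_0$ is locally bounded. Moreover $(u_n)$ is bounded near every point, except for the finitely many at which the weak limit of $u_n^{2^*}dx$ has an atom above a fixed threshold. Away from these points $u_n\to u_0$ locally uniformly.

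Put $M=1+\sup_{B_1(x_0)}u_0$. Let $r$ be small in terms of $M$, and such that $x_0$ is the only exceptional point in $\overline{B_r(x_0)}$. If $x_0\in\Omega$ we also require $B_r(x_0)\subset\Omega$. The set $D=\Omega\cap B_r(x_0)$ is connected, and $u_n\le M$ on $\partial D$ for large $n$.

For small $r$, both $u_n$ and $M+1-|x-x_0|^2/r^2$ are supersolutions of
$$
-\Delta h+a_nh=f_n(h)\ \text{ in }D,\qquad h=u_n\ \text{ on }\partial D .
$$
Monotone iteration from $0$ gives a solution $h_n$ with $0<h_n\le\min\{u_n,M+1\}$. For large $n$, the function $v_n=u_n-h_n\in H^1_0(D)$ is nonnegative and nonzero, and
\begin{equation}\label{v}
-\Delta v_n+a_nv_n=f_n(h_n+v_n)-f_n(h_n)\le C_0(v_n+v_n^{2^*-1}),
\end{equation}
with $C_0$ independent of $n$ and $r$.

The sequence $(v_n)$ is bounded in $H^1_0(D)$. Its weak limit satisfies $0\le v_0\le M$, hence $-\Delta v_0\le C_0(1+M^{2^*-2})v_0$. For small $r$ this forces $v_0=0$. Thus
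$$
0<\mu_n:=\int_Dv_n^2\,dx\to0 .
$$

\medskip\noindent\emph{Step 2: choice of the multiplier.}
Let $\nu$ be the outer normal of $\Omega$. Put $z=x_0$ if $x_0\in\Omega$. If $x_0\in\partial\Omega$, move the center outside the domain, as in \cite{DS}, and put $z=x_0+\nu(x_0)$. Set
$$
\cL v=(x-z)\cdot\nabla v+\frac{N-2}2\,v .
$$
The functions $h_n$ are positive solutions of equations $\Delta h+c_n(x)h=0$ with uniformly bounded $c_n$, and they vanish on $\partial\Omega\cap B_r(x_0)$. Fix $\bar x\in D$. By the Harnack inequality, valid up to the boundary \cite{BCN}, and by elliptic estimates, $h_n/h_n(\bar x)$ converges in $C^1$ near $x_0$ to a positive solution $h_*$ of an equation of the same type.

We have $\cL h_*(x_0)>0$: this is clear if $x_0\in\Omega$, and it is Hopf's lemma otherwise. So there is $r'\in(0,r)$ such that, for large $n$,
\begin{equation}\label{sign}
\cL h_n\ge0\ \text{ in }\Omega\cap B_{r'}(x_0),\qquad (x-z)\cdot\nu\le0\ \text{ on }\partial\Omega\cap B_{r'}(x_0).
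\end{equation}

\medskip\noindent\emph{Step 3: the Pohozaev identity.}
We drop the index $n$ from $f,F,g,G,h,v,a$. Let
$$
\cG(x,t)=F(h(x)+t)-F(h(x))-f(h(x))\,t,
$$
so that (\ref{v}) reads $-\Delta v+av=\cG_t(x,v)$. Take $\zeta\in C_0^\infty(B_{r'}(x_0),[0,1])$ equal to $1$ on $B_{r'/2}(x_0)$. We multiply the equation by $\zeta\cL v$ and integrate by parts.

The terms containing $\nabla\zeta$ are supported where $v$ is uniformly bounded, so they are $O(\mu_n)$ by Caccioppoli's inequality. Also $\int a\,v\,\zeta\cL v\,dx=O(\mu_n)$, because $a$ is Lipschitz. We obtain
\begin{equation}\label{poh}
\int_D\zeta Q\,dx=\frac12\int_{\partial\Omega}\zeta\,|\nabla v|^2(x-z)\cdot\nu\,dS+O(\mu_n)\le C\mu_n,
\end{equation}
where $Q=N\cG-\frac{N-2}2v\,\cG_t+(x-z)\cdot\nabla_x\cG$, evaluated at $t=v$.

With $P(t)=NF(t)-\frac{N-2}2tf(t)$, a direct computation gives
$$
Q=\big[P(h+v)-P(h)-P'(h)v\big]+(\cL h)\big[f(h+v)-f(h)-f'(h)v\big].
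$$
The second term is nonnegative on the support of $\zeta$, by (\ref{sign}) and the convexity of $f$. For the first, write
$$
P(t)=c_pt^p+\Big(NG(t)-\frac{N-2}2tg(t)\Big),\qquad c_p=\frac Np-\frac{N-2}2>0 .
$$
The expression in parentheses is nonnegative by (\ref{f2}), and it vanishes on $[0,T_n]$, while $h<T_n$. Since $(h+v)^p-h^p-ph^{p-1}v\ge v^p$, we get $Q\ge c_pv^p$. Outside $B_{r'/2}(x_0)$ we have $v^p\le Cv^2$. Therefore (\ref{poh}) yields
\begin{equation}\label{vp}
\int_Dv_n^p\,dx\le C\mu_n .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Let $s=1$ if $N=3$, let $s>1$ be close to $1$ if $N=4$, and let $s=\frac{2N}{N+4}$ if $N\ge5$. The Newtonian potential maps $L^s(D)$ into $L^2(D)$, and its norm on $L^2(D)$ is $O(r^2)$. For small $r$, (\ref{v}) therefore gives $|v_n|_2\le C|v_n^{2^*-1}|_s$, that is,
$$
\mu_n\le C\Big(\int_Dv_n^q\,dx\Big)^{2/s},\qquad q=(2^*-1)s\in(2,2^*).
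$$
We use (\ref{vp}) and interpolate between $L^2$ and $L^p$ if $q\le p$, and between $L^p$ and $L^{2^*}$ if $q>p$. This gives
$$
\mu_n\le C\mu_n^\gamma,\qquad\gamma=\frac2s\,\min\Big\{1,\frac{2^*-q}{2^*-p}\Big\}.
$$
Here $2/s>1$. The number $\frac2s\cdot\frac{2^*-q}{2^*-p}$ equals $\frac{2^*-2}{2^*-p}$ if $N\ge5$, is close to $\frac2{4-p}$ if $N=4$, and equals $\frac2{6-p}$ if $N=3$. In each case $\gamma>1$, which contradicts $0<\mu_n\to0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\e C_T\le1$ and $\e\le1$, so that $f(t)\le2t^{p-1}$. If $w$ is close enough to $w_0$ in $L^\infty$, then (\ref{W}) holds with some $\Lambda$ depending only on $N$ and $p$. This follows by comparison with $e^{-|x|/2}$ and $e^{-2|x|}$ outside a fixed ball, and from gradient estimates. Let $k$ correspond to this $\Lambda$ in Proposition \ref{main}.

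The critical points of $E$ and $E_\infty$ with energy at most $(k+1)m_0$ are uniformly bounded in $H^1$ and satisfy $-\Delta u\le2u^{p-1}$. By Moser iteration, they are bounded by a constant $M\ge1$ independent of $\e$ and $T$. We fix $T=M$.

Let $\e_n\to0$, and let $u_n$ be nonzero critical points of the corresponding functionals $E_\infty$, with energy at most $(k+1)m_0$. After translations they are radial, and their norms are bounded away from $0$. By the compactness of the radial embedding in $L^p$ and Theorem \ref{uniq} a), $u_n\to w_0$ in $H^1$, and then also in $L^\infty$. By the implicit function theorem, for small $\e$ there is only one radial critical point near $w_0$.

Hence (\ref{W}) and $(U_k)$ hold for small $\e$. Proposition \ref{main} gives a nonzero critical point $u$ of $E$ with $E(u)\le(k+1)m_0$. Since $u\le T$, it solves $(P_\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
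Fix $\e>0$. By Theorem \ref{uniq} b), or by assumption, $(P_{\e,\infty})$ has at most one solution up to translations. Apply Proposition \ref{apriori} with $\Omega=\R^N$, $a\equiv1$ and $\bar c=m_0$. It shows that, for large $T$, the ground state $w$ solves $(P_{\e,\infty})$. So $w$ does not depend on $T$, and it satisfies (\ref{W}) for some $\Lambda\ge\max\{1,\e\}$. Let $k$ be given by Proposition \ref{main}.

Now apply Proposition \ref{apriori} with $\bar c=(k+1)m_0$, both to $E_\infty$ and to $E$. For large $T$, the first application gives $(U_k)$. The second shows that the critical point provided by Proposition \ref{main} does not exceed $T$, and hence solves $(P_\e)$.
\end{proof}

\begin{rem}\label{Rf}
The upper bounds in $(A_1)$ and $(A_2)$ are used only in Lemma \ref{low}. There, about $(R/\log R)^d$ bumps are needed at distance $R$ from the origin for their attraction to dominate the potential. While they move to infinity, their total excess energy must stay below $m$, so that the next level of non-compactness is not crossed. For slower decay this estimate fails. Apart from nearly radial cases such as (\ref{zhang}), and small potentials as in \cite{CPS}, we do not know whether a solution must then exist.
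\end{rem}

\end{document}
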